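\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\ri}{\operatorname{ri}}

\begin{document}

\title[Inequalities among three quermassintegrals]{Sharp inequalities among three quermassintegrals in hyperbolic and Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the hyperbolic Alexandrov--Fenchel inequalities by an optimal remainder term. Let $K\subset\HH^{n+1}$ be a convex body and let $B$ be the geodesic ball, of radius $r$, with $W_k(B)=W_k(K)$. For $3\le k\le n-1$ and $1\le l\le k-2$ we prove
\[
W_l(B)-W_l(K)\ \ge\ \frac{k-l}{k(l+1)}\,\coth^l r\,\big(|B|-|K|\big),
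\]
with equality only for balls. The constant is best possible for all such $n,k,l$ and every $r$. More generally, we obtain an explicit inequality for every triple $W_m,W_l,W_k$ with $m<l<k\le n-1$. In the Euclidean limit the displayed inequality gives the slope, at the ball, of the missing boundary of the Blaschke--Santal\'o diagram of $(W_0,W_l,W_k)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the relations among three quermassintegrals of a convex body in the hyperbolic space $\HH^{n+1}$. By a \emph{convex body} we mean a nonempty compact geodesically convex set $K$. For $0\le j\le n$, the quermassintegral $W_j(K)$ is the invariant measure of the totally geodesic $j$-planes that meet $K$. We normalize it so that a geodesic ball $B_r$ has $W_j(B_r)=w_j(r)$, where
\begin{equation}\label{wj}
w_j'(r)=\omega_n\sinh^nr\,\coth^jr,\qquad w_j(0)=0,
\end{equation}
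and $\omega_n=|\mathbb S^n|$. Thus $W_0(K)=|K|$ and $nW_1(K)=|\partial K|$.

The hyperbolic Alexandrov--Fenchel inequalities compare two of these quantities: for $l<k$, balls maximize $W_l$ when $W_k$ is prescribed. Li--Wei--Xiong \cite{LWX} proved the case $(l,k)=(1,3)$ for star-shaped two-convex hypersurfaces. For horospherically convex hypersurfaces, Ge--Wang--Wu \cite{GWW} treated $l=1$ and all odd $k$, and Wang--Xia \cite{WX} treated all pairs. Various pairs were then obtained under weaker convexity assumptions \cite{ACW,HL,LWZZ}. Very recently Wei--Zhang \cite{WZ} proved all of them for all convex bodies.

To state their result, suppose that $W_k(K)=w_k(r)$ with $r>0$, and define the \emph{deficits}
\begin{equation}\label{deficit}
\delta_j=\frac{w_j(r)-W_j(K)}{w_j'(r)},\qquad 0\le j<k .
\end{equation}
The theorem of Wei--Zhang says that each $\delta_j$ is nonnegative and vanishes only for balls.

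It is then natural to ask how the deficits are related to each other. This is an old question already in Euclidean space. There the quadratic Alexandrov--Fenchel inequalities bound $\delta_m$ from below in terms of $\delta_l$ when $m<l$. A bound in the opposite direction cannot come from the general theory of mixed volumes, because every positive log-concave sequence consists of the mixed volumes of some pair of bodies \cite{Shephard}. In $\R^3$, finding the best such bound is the problem of the missing boundary of the Blaschke diagram; see \cite{SY}.

We prove bounds in this opposite direction. For $1\le l<k\le n-1$ put
\begin{equation}\label{gamma}
\gamma_0=\frac{k-l}{k(l+1)},\qquad
\gamma=\begin{cases}\gamma_0&\text{if }l\le k-2,\\[2pt] 1-(1-\gamma_0)^{\frac{n-k}{n-k+1}}&\text{if }l=k-1.\end{cases}
\end{equation}
In the second case $\gamma_0=k^{-2}$ and $\frac{n-k}{n-k+1}\gamma_0\le\gamma\le\gamma_0$.

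\begin{thm}\label{main}
Let $0\le m<l<k\le n-1$. Every convex body $K\subset\HH^{n+1}$ with $W_k(K)=w_k(r)>0$ satisfies
\begin{equation}\label{mainineq}
\delta_l\ \ge\ \gamma\,\delta_m+\frac{\gamma\,(l-m)}{\sinh 2r}\,\delta_m^2 .
\end{equation}
In particular $\delta_l\ge\gamma\delta_m$, and here equality holds if and only if $K$ is a geodesic ball.
\end{thm}

No regularity is assumed, and $K$ may have empty interior. The next result shows that the constant $\gamma$ is optimal when $m=0$ and $l\le k-2$.

\begin{thm}\label{sharp}
Let $0\le m<l<k\le n$ and $r>0$. There are convex bodies, converging to $B_r$ and having $W_k=w_k(r)$, along which
\[
\frac{\delta_l}{\delta_m}\longrightarrow\frac{(k-l)(m+1)}{(k-m)(l+1)} .
\]
\end{thm}

The bodies are balls with one small cap removed. Together, the two theorems solve a family of isoperimetric problems and determine exactly when the ball is the solution.

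\begin{coro}\label{threshold}
Let $1\le l\le k-2$, $k\le n-1$, $r>0$ and $\mu\in\R$. The ball $B_r$ maximizes $W_l(K)-\mu|K|$ among convex bodies with $W_k(K)=w_k(r)$ if and only if
\[
\mu\le\frac{k-l}{k(l+1)}\coth^lr .
\]
In this range balls are the only maximizers.
\end{coro}

For instance, take $l=1$ and $3\le k\le n-1$. For odd $k$, Theorem 1.3 of \cite{GWW} states that $|\partial K|\le|\partial B_r|$ for horospherically convex $K$. We obtain, for every convex body and with the best constant,
\[
|\partial B_r|-|\partial K|\ \ge\ \frac{n(k-1)}{2k}\coth r\,\big(|B_r|-|K|\big).
\]

Letting the bodies shrink gives Euclidean inequalities, which to our knowledge are also new.

\begin{coro}\label{euclid}
Let $0\le m<l<k\le n-1$. Let $K\subset\R^{n+1}$ be a convex body, let $B$ be a ball with $W_k(B)=W_k(K)>0$, and put $x_j=W_j(K)/W_j(B)$. Then
\[
\frac{1-x_l}{n+1-l}\ \ge\ \gamma\,\frac{1-x_m}{n+1-m}.
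\]
Equality holds if and only if $K$ is a ball. For $m=0$ and $l\le k-2$ the constant is optimal.
\end{coro}

Some cases remain open. For $m=0$ and $l=k-1$ we determine the best constant only up to a factor $\frac{n-k+1}{n-k}\le2$. For $m\ge1$ we do not expect $\gamma$ to be optimal, and we do not treat $k=n$. See Conjecture \ref{conj}.

The proof is variational and builds on \cite{WZ}. We minimize a deficit and estimate the total Gauss curvature of the minimizer, a strategy that goes back to Almgren \cite{Almgren} and Kleiner \cite{Kleiner}. From Wei and Zhang we use two results, Theorems \ref{WZ1} and \ref{WZ2} below. We also borrow two of their ideas: to penalize with $W_n$, and to test the first variation with a curvature quotient, which is concave on normal cones. The form of the first variation that we need is proved here in full.

The optimal constant comes from two further observations. At a singular point some principal curvature is infinite, and Newton's inequalities then improve by exactly the factor $1-\gamma_0$. We detect this gain by testing with the quotient $p_{k+1}/p_k$, whose order is higher than that of any term in the deficit. At the other points Newton's inequalities are too weak, and we use a cubic inequality of Rosset \cite{Rosset} instead.

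Section 2 collects the facts that we need on quermassintegrals and support measures. Section 3 contains the algebraic inequality. In Section 4 we derive the first variation at a minimizer and bound its total Gauss curvature. Theorem \ref{main} is proved in Section 5. In Section 6 we prove Theorem \ref{sharp} and the corollaries, and state a conjecture.

\section{Preliminaries}

Let $\sigma_j$ be the $j$-th elementary symmetric function, and let $p_j=\sigma_j/\binom nj$ on $\R^n$. For $\kappa\in(0,\infty)^n$, Newton's inequalities say that the ratios $p_j/p_{j-1}$ are nonincreasing in $j$, and strictly decreasing unless all $\kappa_i$ agree. On positive definite matrices, each quotient $\sigma_{j+1}/\sigma_j$ is monotone, concave and homogeneous of degree one \cite{ML}.

We use the following consequence of log-concavity several times. If $a_{l+1},\dots,a_n$ is a positive log-concave sequence and $l+2\le k\le n-1$, then
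\begin{equation}\label{chord}
a_n\ge a_{k-1}\ \Longrightarrow\ a_{k+1}\ge a_{l+1},\qquad\text{and}\qquad
a_{k+1}\le a_{l+1}\ \Longrightarrow\ a_n\le a_{k-1}.
\end{equation}
Indeed, the mean slope of $\log a_j$ over $[k-1,n]$ is at most its mean slope over $[l+1,k+1]$.

The functionals $W_j$ are monotone and continuous on convex bodies. If a smooth boundary moves with outward normal speed $v$, then
\begin{equation}\label{variation}
\frac d{dt}W_j=\int p_j(\kappa)\,v\,dA ,
\end{equation}
where $\kappa$ denotes the principal curvatures \cite{WX,ACW}. The curvature integrals $T_j=\int p_j\,dA$ extend continuously to all convex bodies and satisfy (see \cite[Section 2]{WZ})
\begin{equation}\label{rec}
T_j=(n-j)W_{j+1}+jW_{j-1}\quad(1\le j<n),\qquad T_n=\omega_n+nW_{n-1}.
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{WZ}}]\label{WZ1}
For every convex body $K\subset\HH^{n+1}$, the radii $w_j^{-1}(W_j(K))$ are nondecreasing in $j\in\{0,\dots,n\}$. If two of them are equal and positive, then $K$ is a ball.
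\end{thm}

We work in the Klein model. Convex bodies are then the Euclidean compact convex subsets of the open unit ball of $\R^{n+1}$. Let $g_x$ be the hyperbolic metric at $x$. We identify covectors with vectors through the dot product, and write $|p|_x$ for the norm dual to $g_x$. For a convex body $K$ and $x\in K$, set
\begin{gather*}
h_K(p)=\max_{y\in K}p\cdot y,\qquad N_x=\{p:\ p\cdot x=h_K(p)\},\\
N(K)=\{(x,p):\ x\in K,\ p\in N_x,\ |p|_x=1\}.
\end{gather*}
Let $\Pi(x,p)=x$, and let $\ri N_x$ be the relative interior of the cone $N_x$.

The local Steiner formula defines the \emph{support measures} $\mu_j=\mu_j(K,\cdot)$ on $N(K)$, for $0\le j\le n$ \cite{Kohlmann}. We normalize them to equal $p_j\,dA$ for smooth bodies, so that $\mu_j$ has mass $T_j(K)$. They are weakly continuous in $K$, also at bodies without interior \cite[Section 2.2]{WZ}. Being defined by local parallel sets, the support measures of two bodies $K$ and $K'$ agree on $N(K)\cap N(K')$.

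We disintegrate them over the base point:
\[
\lambda=\Pi_\#(\mu_0+\dots+\mu_n),\qquad \mu_j=\int\mu_{j,x}\,d\lambda(x).
\]

\begin{thm}[{\cite[Proposition 4.1]{WZ}}]\label{WZ2}
For $\lambda$-almost every $x$, the masses $b_j$ of the measures $\mu_{j,x}$ satisfy $b_j^2\ge b_{j-1}b_{j+1}$ for $1\le j<n$.
\end{thm}

Next we recall the generalized principal curvatures. Let $\pi$ and $d$ be the Euclidean nearest point projection onto $K$ and the Euclidean distance to $K$. Call $(x,p)\in N(K)$ \emph{regular} if $\pi$ is differentiable at $x+p/|p|$. This holds $\mathcal H^n$-almost everywhere on the Lipschitz manifold $N(K)$; see \cite[Section 2.6]{Schneider}.

For $p\in N_x$ and $t>0$ define a nonnegative convex function by
\[
\varphi^p_t(v)=\begin{cases}-2\,p\cdot v/t&\text{if }x+tv\in K,\\ +\infty&\text{otherwise.}\end{cases}
\]
If $|p|=1$, then
\[
\min_v\big(\varphi_t^p(v)+|u-v|^2\big)=t^{-2}\big(d^2(x+p+tu)-1-2t\,p\cdot u\big).
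\]
At a regular point the right side tends to $u\cdot(I-D\pi)u$ as $t\to0$. By \cite[Theorem 7.37]{RW}, the functions $\varphi^p_t$ therefore epi-converge to a function $q_p$. It is a nonnegative quadratic form on the subspace $\operatorname{im}D\pi\subset p^\perp$ and equals $+\infty$ elsewhere. Clearly $q_{sp}=sq_p$ for $s>0$.

The function $\varphi_t^p$ is additive in $p$. So for regular normals $p,p_1,\dots,p_N$ at the same point $x$,
\begin{equation}\label{super}
p-(p_1+\dots+p_N)\in N_x\quad\Longrightarrow\quad q_p\ge q_{p_1}+\dots+q_{p_N}.
\end{equation}

The Klein connection differs from the Euclidean one by a term of the form $\theta(v)w+\theta(w)v$, which $p$ annihilates when $v,w\in p^\perp$. Hence, for $|p|_x=1$, the form $q_p$ is also the generalized second fundamental form for the hyperbolic metric. Let its domain have dimension $n-i$, and let $\kappa'=(\kappa_1,\dots,\kappa_{n-i})$ be its eigenvalues with respect to $g_x$. The remaining $i$ principal curvatures are infinite. The integral representation of the support measures \cite{Zahle,Kohlmann} reads
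\begin{equation}\label{density}
d\mu_j=\binom nj^{-1}\sigma_{j-i}(\kappa')\,d\varpi,\qquad
d\varpi=\prod_{a=1}^{n-i}(1+\kappa_a^2)^{-1/2}\,d\mathcal H^n .
\end{equation}
Here $\sigma_j=0$ for $j<0$, and $\mathcal H^n$ refers to the Sasaki metric.

Finally, we need a theorem of Larman \cite{Larman} (see also \cite{CD}): the relative boundaries of the faces of the graph of a convex function form a null set. Applied to $h_K$, it shows that Lebesgue almost every $p$ supports $K$ at a single point $x$ and lies in $\ri N_x$.

\section{An inequality for the elementary symmetric functions}

In this section $\kappa\in(0,\infty)^n$, $p_j=p_j(\kappa)$ and $0\le m<l<k\le n-1$. We begin with Rosset's inequality \cite{Rosset}, written in a convenient form.

\begin{lemm}\label{rosset}
Suppose that the $\kappa_i$ are not all equal, and define $s_a>1$ by
\[
1-s_a^{-2}=\frac{p_{a-1}p_{a+1}}{p_a^2},\qquad 1\le a\le n-1 .
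\]
Then $|s_{a+1}-s_a|\le1$ for $1\le a\le n-2$.
\end{lemm}

\begin{proof}
Up to a constant, the cubic $p_{a-1}+3p_at+3p_{a+1}t^2+p_{a+2}t^3$ is obtained from $\prod_i(1+\kappa_it)$ by differentiating and reversing the order of the coefficients. So its roots are real. Its discriminant is therefore nonnegative, that is,
\[
(p_ap_{a+1}-p_{a-1}p_{a+2})^2\le4(p_a^2-p_{a-1}p_{a+1})(p_{a+1}^2-p_ap_{a+2}).
\]
With $\alpha=1/s_a$ and $\beta=1/s_{a+1}$ this becomes $\alpha^2+\beta^2-\alpha^2\beta^2\le2\alpha\beta$. Thus $|\alpha-\beta|\le\alpha\beta$.
\end{proof}

\begin{lemm}\label{core}
If $p_{k+1}=p_{l+1}$, then $(1-\gamma_0)p_k+\gamma_0\ge p_l$.
\end{lemm}

\begin{proof}
If all $\kappa_i$ agree, they equal $1$ and there is nothing to prove. Otherwise $X=p_k/p_l>1$ by Newton's inequalities. We must show that
\begin{equation}\label{goal}
X-1\ge\frac{k-l}{l(k+1)}\Big(1-\frac1{p_l}\Big).
\end{equation}
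This is clear if $X-1\ge\frac{k-l}{l(k+1)}$. In the remaining case there is $u>0$ with
\begin{equation}\label{Xu}
X-1=\frac{k-l}{(l+u)(k+1+u)} .
\end{equation}

We compare $p_a$ with the sequence
\[
P_a=t^a\,\frac{a+u}{u},\qquad\text{where}\quad t^{k-l}=\frac{l+1+u}{k+1+u}.
\]
It satisfies $P_0=1$, $P_{k+1}=P_{l+1}$, $P_k/P_l=X$ and $P_{a-1}P_{a+1}/P_a^2=1-(a+u)^{-2}$. Put
\[
d_a=\log\frac{p_a}{P_a}-\log\frac{p_{a-1}}{P_{a-1}} .
\]
Since $p_k/p_l=P_k/P_l$ and $p_{k+1}/p_{l+1}=P_{k+1}/P_{l+1}$, we have
\begin{equation}\label{dsum}
d_{l+1}+\dots+d_k=0,\qquad d_{k+1}=d_{l+1}.
\end{equation}

The difference $d_{a+1}-d_a$ has the sign of $s_a-a-u$, and this quantity is nonincreasing in $a$ by Lemma \ref{rosset}. So $d_a$ is first nondecreasing and afterwards strictly decreasing. By the second relation in \eqref{dsum},
\[
d_a\le d_{l+1}\quad(a\le l),\qquad d_a\ge d_{l+1}\quad(l+1\le a\le k+1).
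\]
The first relation in \eqref{dsum} now gives $d_{l+1}\le0$. Hence $d_1+\dots+d_l\le0$, which means that $p_l\le P_l$.

The number $-\log t$ is the mean slope of the concave function $\log(a+u)$ over $[l+1,k+1]$. It is at least the mean slope over $[k+1,k+l+1]$, so $t^{-l}\ge(k+l+1+u)/(k+1+u)$. Therefore
\[
\frac1{p_l}\ge\frac{u\,(k+l+1+u)}{(l+u)(k+1+u)}=1-\frac{l(k+1)}{(l+u)(k+1+u)} .
\]
Together with \eqref{Xu} this gives \eqref{goal}.
\end{proof}

\begin{prop}\label{algebra}
If $p_n\ge p_{k-1}$, then $(1-\gamma)p_k+\gamma p_m\ge p_l$.
\end{prop}

\begin{proof}
Write $\rho_j=p_j/p_{j-1}$. The hypothesis gives $\rho_k\ge1$, hence $p_m\ge1$. So it is enough to prove
\begin{equation}\label{one}
(1-\gamma)p_k+\gamma\ge p_l .
\end{equation}
Note that $k(1-\gamma)\ge k(1-\gamma_0)\ge l$. Consequently, if $\kappa$ satisfies both $p_k\ge p_l$ and \eqref{one}, then $\tau\kappa$ satisfies \eqref{one} for all $\tau\ge1$.

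Let $l\le k-2$. Then $p_{k+1}\ge p_{l+1}$ by \eqref{chord}. After scaling $\kappa$ down we may assume that $p_{k+1}=p_{l+1}$. Then $p_k\ge p_l$, and Lemma \ref{core} gives \eqref{one}.

Let $l=k-1$ and put $y=\rho_{k+1}$. The hypothesis gives $\rho_ky^{n-k}\ge1$. After scaling down we may assume that $\rho_ky^{n-k}=1$, so that $y\le1\le\rho_k$ and $z=1-1/p_{k-1}\in[0,1)$. Lemma \ref{core}, applied to $\kappa/y$, gives
\[
\rho_k^{\frac{n-k+1}{n-k}}=\frac{\rho_k}y\ \ge\ 1+\frac{\gamma_0}{1-\gamma_0}\Big(1-\frac{y^{k-1}}{p_{k-1}}\Big)\ \ge\ (1-z)+\frac z{1-\gamma_0}.
\]
By the concavity of $s\mapsto s^{(n-k)/(n-k+1)}$ and \eqref{gamma}, we get $\rho_k\ge(1-z)+z/(1-\gamma)$. This is \eqref{one}.
\end{proof}

\section{The total Gauss curvature of a minimizer}

Let $K$ be a convex body that is not a point. We place the origin in its relative interior and write $h=h_K$. Define the Borel set
\[
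U=\{(x,p)\in N(K)\text{ regular}:\ p\in\ri N_x,\ \ q_p(v)>0\text{ for all }v\ne0\},
\]
with fibres $U_x$, and put $a_j(x)=\mu_{j,x}(U_x)$.

\begin{lemm}\label{structure}
\begin{enumerate}
\item[(i)] The measure $\mu_n$ is concentrated on $U$.
\item[(ii)] If $(x,p)\in U$, then $p$ supports $K$ only at $x$, and $h(p)>0$.
\item[(iii)] If $U_x\neq\emptyset$, then every regular unit normal in $\ri N_x$ belongs to $U_x$, and the forms $q_p$ with $p\in U_x$ have a common domain. Denote its dimension by $n-i(x)$. If $i(x)=0$, then $U_x$ is a single point.
\item[(iv)] For $\lambda$-almost every $x$ the sequence $a_j(x)$ is log-concave.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) By \eqref{density}, $\mu_n$ vanishes on the set where some principal curvature is zero. Up to a positive factor, its density is the Jacobian of the map $(x,p)\mapsto p/|p|$. So $\mu_n$ vanishes over null sets of directions, and Larman's theorem applies.

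(ii) If $p$ also supported $K$ at $y\neq x$, then $q_p(y-x)=0$. If $h(p)=0$, then $p$ would vanish on all of $K$.

(iii) For regular $p,p'\in\ri N_x$ there is $s>0$ such that $p-sp'$ and $p'-sp$ lie in $N_x$. By \eqref{super}, $sq_{p'}\le q_p\le s^{-1}q_{p'}$. This proves the first two claims. If $i(x)=0$, the common domain equals $p^\perp$ for each $p\in U_x$. By (ii), $p$ and $-p$ cannot both belong to $U_x$.

(iv) Let $C$ be a closed convex cone, let $C^\circ$ be its polar cone, and let $B$ be a closed hyperbolic ball containing $K$ in its interior. The normal cone of $K'=(K+C^\circ)\cap B$ at a point $x\in K$ is $N_x\cap C$. So over $K$, the support measures of $K'$ are those of $K$ restricted to $\{p\in C\}$. By Theorem \ref{WZ2} for $K'$, the sequence $\mu_{j,x}(C)$ is log-concave for almost every $x$. We discard one null set so that this holds for all cones $C$ spanned by finitely many rational vectors.

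Suppose that $U_x\ne\emptyset$, and let $E$ be a compact set of unit normals in $\ri N_x$. By (ii), $N_x$ is not a linear subspace, so $0\notin\ri N_x$. The convex hull of $E$ is a compact subset of $\ri N_x$. A sufficiently close rational polytope containing it spans a cone $C\supset E$ with $C\cap N_x\subset\ri N_x\cup\{0\}$. Let $E$ exhaust the unit normals in $\ri N_x$. By (iii), $a_j(x)$ is then a limit of log-concave sequences $\mu_{j,x}(C)$.
\end{proof}

We extend functions on $U$ to be homogeneous of degree one in $p$. A Borel function $F:U\to[0,\infty)$ is called \emph{admissible} if
\[
F(x,p)\ge F(x,p_1)+\dots+F(x,p_N)
\]
whenever $p,p_1,\dots,p_N$ are positive multiples of elements of $U_x$ and $p-\sum p_a\in N_x$. For example, $F=h(p)$ is admissible.

\begin{prop}\label{EL}
Suppose that $K$ minimizes $\Psi(W_0,\dots,W_n)$ among the convex bodies contained in $K$, where $\Psi$ is $C^1$ near $(W_0(K),\dots,W_n(K))$. Suppose that at this point $\partial_l\Psi=-1$ and $\alpha_j:=\partial_j\Psi\ge0$ for $j\ne l$. Let $F$ be admissible with $\int_UF\,d\mu_l<\infty$. Then for $\lambda$-almost every $x$,
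\begin{equation}\label{ELx}
\sum_{j\ne l}\alpha_j\int_{U_x}F\,d\mu_{j,x}\le\int_{U_x}F\,d\mu_{l,x}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: an integral formula.} For any convex body $L$, with Minkowski combinations taken in Klein coordinates,
\begin{equation}\label{interp}
W_j(K)-W_j(L)=\int_0^1\!\!\int(h_K-h_L)(p)\,d\mu_j\big((1-\tau)K+\tau L,\cdot\big)\,d\tau .
\end{equation}
For smooth positively curved bodies this follows from \eqref{variation}, because the hyperbolic normal speed at $(x,p)$ is $(h_L-h_K)(p)$. The general case follows by approximation and weak continuity.

\emph{Step 2: cutting.} Let $V$ be the linear span of $K$, and let $\bar p$ be the orthogonal projection of $p$ to $V$. Then $h(p)=h(\bar p)\ge c_0|\bar p|$ for some $c_0>0$. We regard functions on $V$ as functions of $p$ through $\bar p$.

For a nonnegative, upper semicontinuous, $1$-homogeneous function $f$ on $V$, define
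\[
\hat f(p)=\max\Big\{\sum_af(p_a):\ p_1,\dots,p_{n+2}\in V,\ \ \sum_ap_a=\bar p,\ \ \sum_ah(p_a)=h(p)\Big\}.
\]
We claim that
\begin{equation}\label{ELf}
\sum_{j\ne l}\alpha_j\int f\,d\mu_j\le\int\hat f\,d\mu_l .
\end{equation}

First let $f$ be continuous. For small $t>0$ put
\[
K_t=\{y\in V:\ p\cdot y\le h(p)-tf(p)\text{ for all }p\in V\}\subset K.
\]
Then $K_t\to K$ as $t\to0$, and $h_{K_t}$ is the largest sublinear minorant of $h-tf$ on $V$. By Carath\'eodory's theorem, the continuous function $f_t=(h-h_{K_t})/t$ is given by
\[
f_t(p)=\max\Big\{\sum_af(p_a)-\frac1t\Big(\sum_ah(p_a)-h(p)\Big):\ \sum_ap_a=\bar p\Big\},
\]
with $n+2$ terms $p_a\in V$. Hence $f_t\ge f$ and $f_t$ is nondecreasing in $t$. By compactness, $f_t\downarrow\hat f$ as $t\downarrow0$.

Apply \eqref{interp} with $L=K_t$. For each fixed small $s>0$, weak continuity shows that all limit points of $(W_j(K)-W_j(K_t))/t$ as $t\to0$ lie between $\int f\,d\mu_j$ and $\int f_s\,d\mu_j$. On the other hand, minimality gives
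\[
\sum_{j\ne l}\alpha_j\big(W_j(K)-W_j(K_t)\big)\le W_l(K)-W_l(K_t)+o(t).
\]
Divide by $t$, let $t\to0$, and then let $s\to0$. This proves \eqref{ELf} for continuous $f$.

For upper semicontinuous $f$, take continuous $1$-homogeneous functions decreasing to $f$. By compactness their envelopes decrease to $\hat f$, and \eqref{ELf} follows.

\emph{Step 3: localization.} Let $Z\subset K$ be a Borel set. Let $E\subset U\cap\Pi^{-1}Z$ be a compact set on which $F$ is continuous. For $v\in V$, let $f(v)$ be the maximum of $sF(x,p)$ over all $(x,p)\in E$ and $s\ge0$ with $s\bar p=v$, and let $f(v)=0$ if there are none. By Lemma \ref{structure}(ii), $|\bar p|$ is bounded below on $E$. So $f$ is finite, upper semicontinuous and $1$-homogeneous, and $f(p)\ge F(x,p)$ on $E$.

Let $(y,p)\in N(K)$ be regular with $\hat f(p)>0$, and let the vectors $p_a$ realize $\hat f(p)$. Since $\sum h(p_a)=p\cdot y=\sum p_a\cdot y$, each $p_a$ lies in $N_y$. If $f(p_a)>0$, then $p_a$ is the projection of a positive multiple $p_a'$ of some normal with base point $x_a$ in $E$, and $f(p_a)=F(x_a,p_a')$. This normal also supports $K$ at $y$, so $x_a=y$ by Lemma \ref{structure}(ii). In particular $y\in Z$.

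Since $V^\perp\subset N_y$, we have $p-\sum p'_a\in N_y$, where the sum runs over the indices with $f(p_a)>0$. It follows that $p\in\ri N_y$, so $(y,p)\in U$ by Lemma \ref{structure}(iii). Admissibility gives $\hat f(p)\le F(y,p)$.

Thus \eqref{ELf} yields
\[
\sum_{j\ne l}\alpha_j\int_EF\,d\mu_j\le\int_{U\cap\Pi^{-1}Z}F\,d\mu_l .
\]
By Lusin's theorem we may replace $E$ on the left by $U\cap\Pi^{-1}Z$. Since $Z$ is arbitrary, \eqref{ELx} follows.
\end{proof}

We can now prove the main estimate.

\begin{prop}\label{gauss}
Let $0\le m<l<k\le n-1$ and $c>0$. In the situation of Proposition \ref{EL}, assume that
\[
\alpha_k\ge(1-\gamma)c^{l-k},\qquad\alpha_m\ge\gamma c^{l-m},\qquad\alpha_n>0 .
\]
Then $T_n(K)\le c^{n-k+1}T_{k-1}(K)$.
\end{prop}

\begin{proof}
Put $\tilde a_j=c^{-j}a_j(x)$. By Lemma \ref{structure}(i), it suffices to show that $\tilde a_n\le\tilde a_{k-1}$ for almost every $x$ with $a_n(x)>0$. We distinguish three cases according to the number $i=i(x)$ of infinite curvatures.

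\emph{Case $i>l$.} By \eqref{density}, $\mu_{l,x}$ vanishes on $U_x$. Then \eqref{ELx} with $F=h$ gives $a_n(x)=0$. So this case does not occur.

\emph{Case $i=0$.} Here $U_x$ is one point, with principal curvatures $\kappa\in(0,\infty)^n$, and $\tilde a_j=a_0\,p_j(\kappa/c)$. Inequality \eqref{ELx} with $F=h$ gives
\[
(1-\gamma)p_k(\kappa/c)+\gamma p_m(\kappa/c)<p_l(\kappa/c).
\]
By Proposition \ref{algebra}, $\tilde a_n<\tilde a_{k-1}$.

\emph{Case $1\le i\le l$.} By \eqref{density}, $a_j(x)>0$ for $i\le j\le n$. Let $\bar p_j=\sigma_j(\kappa')/\binom{n-i}j$. For $i\le j<n$, the same formula gives $d\mu_{j+1,x}=Q_j\,d\mu_{j,x}$ on $U_x$, where
\[
Q_j=\frac{j+1}{j+1-i}\cdot\frac{\bar p_{j+1-i}}{\bar p_{j-i}} .
\]
Extend $Q_j$ by zero to the fibres with $i(x)\notin[1,l]$. It is admissible, by \eqref{super}, Lemma \ref{structure}(iii), and the monotonicity and concavity of $\sigma_{j+1-i}/\sigma_{j-i}$.

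Newton's inequalities in $n-i$ variables, together with $i\ge1$, give
\begin{equation}\label{gain}
\frac{Q_k}{Q_l}\le\frac{(k+1)(l+1-i)}{(l+1)(k+1-i)}\le\frac{(k+1)\,l}{(l+1)\,k}=1-\gamma_0 .
\end{equation}
In particular $\int_UQ_k\,d\mu_l\le T_{l+1}(K)<\infty$. Taking $F=Q_k$ in \eqref{ELx}, we obtain
\[
(1-\gamma)c^{l-k}a_{k+1}\le\int_{U_x}Q_k\,d\mu_{l,x}\le(1-\gamma_0)\,a_{l+1},
\]
that is,
\begin{equation}\label{shift}
(1-\gamma)\,\tilde a_{k+1}\le(1-\gamma_0)\,\tilde a_{l+1}.
\end{equation}

If $l\le k-2$, then $\gamma=\gamma_0$ and so $\tilde a_{k+1}\le\tilde a_{l+1}$. Lemma \ref{structure}(iv) and \eqref{chord} give $\tilde a_n\le\tilde a_{k-1}$.

If $l=k-1$, we also take $F=Q_{k-1}$ in \eqref{ELx}. With the Cauchy--Schwarz inequality this gives
\[
\frac{1-\gamma}c\cdot\frac{a_k^2}{a_{k-1}}\le\frac{1-\gamma}c\int_{U_x}Q_{k-1}^2\,d\mu_{k-1,x}\le a_k ,
\]
so $(1-\gamma)\tilde a_k\le\tilde a_{k-1}$. By Lemma \ref{structure}(iv), \eqref{shift} and \eqref{gamma},
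\[
\frac{\tilde a_n}{\tilde a_{k-1}}\le\frac{\tilde a_k}{\tilde a_{k-1}}\Big(\frac{\tilde a_{k+1}}{\tilde a_k}\Big)^{n-k}\le\frac{(1-\gamma_0)^{n-k}}{(1-\gamma)^{n-k+1}}=1 .\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
For a convex body $K$ with $W_k(K)>0$, write
\[
r=w_k^{-1}(W_k(K)),\qquad c=\coth r,\qquad \Delta_j=w_j(r)-W_j(K).
\]
Define
\[
D(K)=\Delta_l-\gamma c^{l-m}\Delta_m-\eta(r)\Delta_m^2,\qquad
\eta(r)=\frac{\gamma(l-m)\,c^{l-m-1}}{2\sinh^2r\;w_m'(r)} .
\]
The function $\eta$ is positive and decreasing. By \eqref{wj}, inequality \eqref{mainineq} is equivalent to $D(K)\ge0$.

By Theorem \ref{WZ1}, $0\le\Delta_j\le w_j(r)$ for $j<k$. Hence $D=O(r^{n+1-l})$ as $r\to0$. If we set $D=0$ when $W_k=0$, then $D$ is continuous on all convex bodies.

Suppose that $D(K_0)<0$ for some $K_0$. Choose $\varepsilon>0$ so small that $J=D+\varepsilon W_n$ is negative at $K_0$. By Blaschke's selection theorem, $J$ attains its minimum among the convex bodies contained in $K_0$ at some body $K$. Then $D(K)<0$. Hence $r>0$ and $\Delta_m>0$, so $K$ is neither a point nor a ball. We choose the origin of the Klein model in the relative interior of $K$.

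Regard $J$ as a function $\Psi$ of $W_m,W_l,W_k,W_n$. At $K$ we have
\[
\partial_l\Psi=-1,\qquad\partial_m\Psi=\gamma c^{l-m}+2\eta\Delta_m\ge\gamma c^{l-m},\qquad\partial_n\Psi=\varepsilon .
\]
Since $dc/dr=-1/\sinh^2r$, we also have
\begin{align*}
w_k'\,\partial_k\Psi&=w_l'-\gamma c^{l-m}w_m'+\frac{\gamma(l-m)c^{l-m-1}}{\sinh^2r}\,\Delta_m-2\eta\,w_m'\Delta_m-\eta'\Delta_m^2\\
&=(1-\gamma)w_l'-\eta'\Delta_m^2 .
\end{align*}
Thus $\partial_k\Psi\ge(1-\gamma)c^{l-k}$. Proposition \ref{gauss} now gives
\begin{equation}\label{upper}
T_n(K)\le c^{n-k+1}T_{k-1}(K).
\end{equation}

On the other hand, $W_k(K)=W_k(B_r)$ with $2\le k\le n-1$, and $K$ is not a ball. By Theorem \ref{WZ1},
\[
W_{n-1}(K)\ge W_{n-1}(B_r),\qquad W_{k-2}(K)<W_{k-2}(B_r).
\]
So \eqref{rec} gives
\[
T_n(K)\ge T_n(B_r)=c^{n-k+1}T_{k-1}(B_r)>c^{n-k+1}T_{k-1}(K).
\]
This contradicts \eqref{upper}, and \eqref{mainineq} is proved.

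If $\delta_l=\gamma\delta_m$, then \eqref{mainineq} forces $\delta_m=0$, and $K$ is a ball by Theorem \ref{WZ1}. Conversely, all deficits vanish for a ball.
\end{proof}

\section{Optimality of the constant}

\begin{proof}[Proof of Theorem \ref{sharp}]
In the Klein model, the ball $B_r$ centered at the origin is the Euclidean ball of radius $R=\tanh r$. Fix a unit vector $e$ and set
\[
K_{r,\varepsilon}=B_r\cap\{x:\ x\cdot e\le R(1-\varepsilon^2/2)\}.
\]

A $j$-plane at distance $\varrho>0$ from the origin has the form $(\tanh\varrho)u+E$, where $u\in\mathbb S^n$ and $E\subset u^\perp$ is a $j$-dimensional subspace. By rotation invariance and \eqref{wj}, the invariant measure is $w_j'(\varrho)\,d\varrho\,du\,dE$, with $du$ and $dE$ the uniform probability measures.

Write $\tanh\varrho=R\cos\beta$, and let $\vartheta$ be the angle between $u$ and $e$. Let $P_E$ be the orthogonal projection to $E$. The plane meets $B_r$ but misses $K_{r,\varepsilon}$ exactly when
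\[
\cos\beta\cos\vartheta-\sin\beta\,|P_Ee|>1-\varepsilon^2/2 .
\]
This forces $\beta,\vartheta=O(\varepsilon)$. Put $\beta=\varepsilon b$ and $\vartheta=\varepsilon|y|$ with $y=(y',y'')\in\R^j\times\R^{n-j}$. For fixed $\vartheta$, the quantity $|P_Ee|/\sin\vartheta$ has the same distribution as $|y'|/|y|$ for a uniformly distributed direction $y/|y|$.

As $\varepsilon\to0$ the condition becomes $(|y'|+b)^2+|y''|^2<1$. Moreover, to leading order,
\[
d\varrho=\varepsilon^2\sinh r\cosh r\;b\,db,\qquad du=\varepsilon^n\omega_n^{-1}dy .
\]
Therefore, locally uniformly in $r$,
\[
\frac{w_j(r)-W_j(K_{r,\varepsilon})}{w_j'(r)}=\frac{\sinh r\cosh r}{\omega_n}\,\varepsilon^{n+2}\big(I_j+o(1)\big),
\]
where
\[
I_0=\frac12\int_{|y|<1}(1-|y|^2)\,dy,\qquad
I_j=\frac12\int_{|y|<1}\Big(\sqrt{1-|y''|^2}-|y'|\Big)^2dy\quad(j\ge1).
\]
For $j\ge1$ we have
\[
\int_0^a(a-s)^2s^{j-1}ds=\frac1{j+1}\int_0^a(a^2-s^2)s^{j-1}ds ,
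\]
and so $I_j=I_0/(j+1)$.

Now fix $r$. By continuity we can choose $r_\varepsilon\to r$ with $W_k(K_{r_\varepsilon,\varepsilon})=w_k(r)$. Put $\tau=\omega_n^{-1}I_0\,\varepsilon^{n+2}\sinh r\cosh r$. The expansion with $j=k$ gives $r_\varepsilon-r=\tau\big(\frac1{k+1}+o(1)\big)$. Hence the deficits of $K_{r_\varepsilon,\varepsilon}$ are
\[
\delta_j=\tau\Big(\frac1{j+1}-\frac1{k+1}+o(1)\Big)=\tau\Big(\frac{k-j}{(j+1)(k+1)}+o(1)\Big).
\]
Taking the quotient for $j=l$ and $j=m$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
For $m=0$ the inequality $\delta_l\ge\gamma_0\delta_0$ reads
\[
w_l(r)-W_l(K)\ge\gamma_0\coth^lr\,\big(|B_r|-|K|\big).
\]
It is strict unless $K$ is a ball, and $|B_r|\ge|K|$. This proves sufficiency and uniqueness. If $\mu>\gamma_0\coth^lr$, the bodies of Theorem \ref{sharp} eventually do better than $B_r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{euclid}]
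Place $tK$ in the Klein model. The hyperbolic measure on $j$-planes has a continuous density with respect to the Euclidean one. Hence, as $t\to0$, the hyperbolic quantity $t^{-(n+1-j)}W_j(tK)$ converges to the Euclidean $W_j(K)$, up to a normalization that does not affect $x_j$. Consequently $\delta_j/r\to e_j:=(1-x_j)/(n+1-j)$. Dividing \eqref{mainineq} by $r$ and letting $t\to0$ gives
\[
e_l\ge\gamma e_m+\tfrac12\gamma(l-m)e_m^2 .
\]
If $e_l=\gamma e_m$, then $x_m=1$, and $K$ is a ball by the classical Alexandrov--Fenchel inequalities \cite{Schneider}. The computation in the proof of Theorem \ref{sharp} applies in $\R^{n+1}$, with $\tanh\varrho$ replaced by $\varrho$ and $\sinh r\cosh r$ by $r$. It shows that the constant is optimal for $m=0$ and $l\le k-2$.
\end{proof}

We expect that a ball with a small cap removed is asymptotically extremal for every triple of indices.

\begin{conj}\label{conj}
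Let $0\le m<l<k\le n$. Every convex body in $\HH^{n+1}$ or $\R^{n+1}$ with $W_k>0$ satisfies
\[
\frac{l+1}{k-l}\,\delta_l\ \ge\ \frac{m+1}{k-m}\,\delta_m ,
\]
where in the Euclidean case $w_j(r)$ in \eqref{deficit} is the quermassintegral of a Euclidean ball.
\end{conj}

Theorem \ref{main} and Corollary \ref{euclid} prove this for $m=0$ and $l+2\le k\le n-1$. For $m\ge1$, the measure $\mu_m$ contributes at singular points. The proof of Proposition \ref{gauss} discards this contribution, and a proof of the conjecture along these lines would have to use it.

\end{document}
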